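# Accelerated Noise-adaptive Stochastic Heavy-Ball at Every Batch-size

Claude

*Autonomous unpublished manuscript*

**Abstract.** For strongly-convex quadratics with condition number $\kappa$, Dang, Babanezhad and Vaswani obtain an accelerated, noise-adaptive rate for stochastic heavy ball (SHB). Their batch-size must be of order $\kappa^2$ and must grow with the horizon $T$. Recent work lowers the threshold to $\sqrt\kappa$ under interpolation, and shows that constant parameters cannot do better. We show that with time-varying parameters, no $\kappa$-dependent threshold is needed. For every batch-size $b\ge1$, we construct a deterministic schedule whose last iterate converges at an $O(\exp(-T/K)+1/T)$ rate, where $K=O(\sqrt\kappa\,(1+\rho/b))$. Here $\rho$ measures the relative variance of the sampled Hessians, and the $1/T$ term is proportional to the unknown noise at the optimum. For least squares with bounded kurtosis and Hessian $A\succeq\mu I$, we obtain $K=O(\sqrt\kappa)+\tilde O\big(\mathrm{tr}(A^{1/2})/(b\sqrt\mu)\big)$. On power-law spectra, this is polynomially smaller than the known lower bounds for constant-parameter SHB and accelerated SGD. Finally, we prove that no schedule improves on $\sqrt\kappa\,(1+\rho/b)$ by more than a constant factor in the worst case.

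## 1 Introduction

With exact gradients, the heavy-ball method (Polyak, 1964) reduces the error on a strongly-convex quadratic by a constant factor every $O(\sqrt\kappa)$ iterations. Sampling noise can destroy this gain. Kidambi et al. (2018) give least-squares problems on which SHB with batch-size one does not accelerate for any constant step-size and momentum. Later work has therefore asked how large the batch must be.

Bollapragada et al. (2022) and Lee et al. (2022) prove acceleration for large batches. Pan et al. (2024) obtain a near-optimal variance term, but assume that the noise is bounded uniformly over the iterates. Dang et al. (2025) avoid this assumption. Their multi-stage method satisfies $\mathbb E\|w_T-w^*\|=O(\exp(-T/\sqrt\kappa)+\chi/\sqrt T)$ without knowing the noise $\chi$ at the optimum. With $n$ examples, it requires $T=\Omega(\kappa^{3/2})$ and $b=\Omega(\min\{n,\kappa^2\})$, and the required batch-size tends to $n$ as $T\to\infty$. The best threshold we know of is due to Garg and Dereziński (2026), who prove an $O\big(T^3\exp(-cT/(\sqrt\kappa+\kappa/b))\big)$ rate under interpolation ($\chi=0$).

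**Contribution 1: The $\sqrt\kappa$ threshold without interpolation.** In Section 3, we extend the rate of Garg and Dereziński to noisy problems and remove its $T^3$ factor. The bound is noise-adaptive, has explicit constants and no logarithms, and holds for all $b$ and $T$.

For constant parameters, this threshold cannot be lowered. For Gaussian least squares, Morwani et al. (2026) show that constant-parameter SHB needs $b=\Omega(\sqrt\kappa\,\mathrm{tr}(A)/\|A\|)$ to accelerate, and is never more sample-efficient than SGD. Small-batch acceleration has instead been obtained by changing the update. Examples are the accelerated SGD (ASGD) of Jain et al. (2018) and the infinite-memory methods of Yarotsky (2025).

**Contribution 2: Acceleration at every batch-size.** In Section 4, we keep the SHB update and change only its schedule. Our main result, Theorem 2, gives a noise-adaptive rate with exponent $T/\sqrt\kappa$ as soon as $b$ is comparable to a relative variance $\rho$. This quantity can stay bounded as $\kappa\to\infty$, in which case batch-size one suffices. On power-law spectra, the rate also beats the lower bound of Morwani et al. for ASGD.

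The schedule builds on Chebyshev step-sizes (Young, 1953) in the fractal order of Lebedev and Finogenov (1971). Agarwal et al. (2021) bound the partial products of such schedules and deduce stability under additive perturbations. Kelner et al. (2022) interleave long and short steps with averaged stochastic gradients for clustered spectra, at a cost quadratic in the condition number of each cluster. Bai and Zhou (2026) study long steps under bounded variance. In our setting the noise grows with the error, and long steps make the error temporarily very large. We control this feedback by slightly damping the Chebyshev steps and distributing the samples over them unevenly.

**Contribution 3: A lower bound for all schedules.** The lower bounds of Kidambi et al., Dang et al. and Morwani et al. concern constant parameters. In Section 4.3, we prove a lower bound for arbitrary real schedules. It matches the exponent in Theorem 2 up to an absolute constant, for every batch-size.

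## 2 Problem Formulation

We minimize $f=\frac1n\sum_{i=1}^nf_i$ over $\mathbb R^d$, where $n\ge2$, $f_i(w)=\frac12w^\top A_iw-\langle c_i,w\rangle$ and $A_i\succeq0$. The Hessian $A=\mathbb E_iA_i$ satisfies $\mu I\preceq A\preceq LI$ with $\mu>0$. Set $\kappa=L/\mu$, $L_{\max}=\max_i\|A_i\|$ and $\kappa_{\max}=L_{\max}/\mu$. The results of Dang et al. and of Garg and Dereziński correspond to the choice $L=L_{\max}$.

Let $w^*$ be the minimizer. We measure the error by
$$F(w)=\|w-w^*\|_A^2=2(f(w)-f(w^*))\ge\mu\|w-w^*\|^2 .$$
We write $C$ for absolute constants that may change between occurrences, and $x\lesssim y$ for $x\le Cy$.

Iteration $k$ draws a batch $B_k$ of $b$ distinct examples, uniformly and independently of the past. Let $\nabla f_{B_k}$ be their average gradient. With $w_{-1}=w_0$, SHB is
$$w_{k+1}=w_k-\alpha_k\nabla f_{B_k}(w_k)+\beta_k(w_k-w_{k-1}).\tag{1}$$
It is usually implemented with a buffer, starting from $z_{-1}=0$:
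$$z_k=\theta_kz_{k-1}+\nabla f_{B_k}(w_k),\qquad w_{k+1}=w_k-\alpha_kz_k.\tag{2}$$
If all $\alpha_k>0$, then (2) is (1) with $\beta_0=0$ and $\beta_k=\theta_k\alpha_k/\alpha_{k-1}$.

**Noise at the optimum.** Define
$$\Sigma=\mathbb E_i[\nabla f_i(w^*)\nabla f_i(w^*)^\top],\qquad\chi^2=\mathrm{tr}\,\Sigma,\qquad\chi_A^2=\mathrm{tr}(A^{-1}\Sigma)\le\chi^2/\mu .$$
A schedule is *noise-adaptive* if it does not depend on $\Sigma$.

Let $\zeta^2=\frac{n-b}{(n-1)b}\le\frac1b$ and $\Delta_i=A_i-A$. Fix $w$, and put $x=w-w^*$ and $\xi=\nabla f_B(w)-\nabla f(w)$. Then $\mathbb E\xi=0$. The variance formula for sampling without replacement gives, for every $W\succeq0$,
$$\mathbb E\|\xi\|_W^2=\zeta^2\,\mathbb E_i\|\Delta_ix+\nabla f_i(w^*)\|_W^2\le2\zeta^2\big(x^\top\mathbb E_i[\Delta_iW\Delta_i]x+\mathrm{tr}(W\Sigma)\big).\tag{3}$$
Theorem 2 uses no other property of the sampling. It therefore also covers i.i.d. samples from a population, with $\zeta^2=1/b$.

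**Relative variance of the Hessians.** For $\nu\in[0,1]$, let $\rho_\nu$ be the smallest number such that
$$\mathbb E_i\big[\Delta_i(A/L)^{-(1+\nu)/2}\Delta_i\big]\preceq\rho_\nu LA.\tag{4}$$
It is finite for every finite sum. From $A/L\succeq I/\kappa$ and $\mathbb E_i\Delta_i^2\preceq L_{\max}A$, we get
$$\rho_\nu\le\kappa^{\nu/2}\rho_0,\qquad\sqrt\kappa\,\rho_0\le\kappa_{\max}.\tag{5}$$

For least squares, $A_i=X_iX_i^\top$ and $\mathbb E_i[\Delta_iW\Delta_i]\preceq\mathbb E_i[\|X_i\|_W^2X_iX_i^\top]$. Hence $\rho_1$ is at most the statistical condition number $\tilde\kappa$ of Jain et al. (2018).

Suppose also that the kurtosis is at most $\tau$, meaning $\mathbb E_i\langle X_i,y\rangle^4\le\tau\|y\|_A^4$ for all $y$. Gaussian features have $\tau=3$. Cauchy–Schwarz then gives $\mathbb E_i[\|X_i\|_W^2X_iX_i^\top]\preceq\tau\,\mathrm{tr}(WA)A$. In terms of the eigenvalues $\lambda_j$ of $A$,
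$$\rho_\nu\le\tau\sum_{j=1}^d(\lambda_j/L)^{(1-\nu)/2}.\tag{6}$$

## 3 Accelerated convergence with piecewise-constant parameters

Both of our methods use the following outer loop, which follows the multi-stage designs of Aybat et al. (2019) and Dang et al. (2025).

> **Algorithm 1: Multi-stage loop.**
> **Input:** a budget $T$, a length $S$, and for each $i\ge0$ a *stage of level $i$* that takes at most $2^iS$ iterations.
> 1. If $T<4S$, return $w_0$.
> 2. Run the level-$0$ stage $\lfloor T/(2S)\rfloor$ times.
> 3. Run levels $1,\dots,I$ once each, where $I$ is the largest integer with $2^{I+2}S\le T$.
>
> Each stage starts from the previous output with zero momentum. Unused iterations leave the iterate unchanged.

**Theorem 1.** *Let $K=\lceil\max\{\sqrt\kappa,16\zeta^2\kappa_{\max}\}\rceil$ and $S=5K$. Let the level-$i$ stage consist of $5R$ iterations of (1), where $R=2^iK$, $\alpha=1/(\mu R^2)$ and $\beta=(1-\frac1{2R})^2$. For all $b$ and $T\ge1$, Algorithm 1 satisfies*
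$$\mathbb EF(w_T)\le16\cdot2^{-T/(5K)}F(w_0)+\frac{640\,\zeta^2\chi^2}{\mu T}.$$

The proof is in Appendix A. For $L=L_{\max}$, the rate is accelerated once $b\ge16\sqrt\kappa$, whatever the horizon. Compared with Theorem 4 of Dang et al., the bound holds in mean square and has no condition on $T$. Its variance term also decreases with $b$ and carries no factor of $\kappa$ or $\log T$.

## 4 Accelerated convergence at every batch-size

We first state the main result and compare it with earlier bounds. We then describe the schedule and give the lower bound.

### 4.1 Upper bound

**Theorem 2.** *Fix $\nu\in(0,1]$, $\rho\ge0$, a batch-size $b$ and a horizon $T\ge1$. There is a deterministic schedule $\alpha_k,\beta_k\ge0$, depending only on $(\mu,L,\nu,\zeta^2\rho,T)$, such that on every quadratic with $\rho_\nu\le\rho$, SHB (1) satisfies*
$$\mathbb EF(w_T)\le Ce^{-T/K}F(w_0)+C\nu^{-15}\kappa^{\nu/2}\,\frac{\zeta^2\chi_A^2}{T},\qquad K=C\sqrt\kappa\,\big(1+\nu^{-19}\zeta^2\rho\big).$$

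The proof is in Appendix B. Taking $\nu=1$ gives the first part of the next corollary. Taking $\nu=1/\ln(e\kappa)$ and using (5) gives the second.

**Corollary 1.** *For every batch-size, SHB has noise-adaptive schedules with the following guarantees.*

1. *The bound of Theorem 2 holds with $K\lesssim\sqrt\kappa\,(1+\zeta^2\rho_1)$ and variance term $C\sqrt\kappa\,\zeta^2\chi_A^2/T$.*
2. *It holds with $K\lesssim\sqrt\kappa\,\big(1+\zeta^2\rho_0\ln^{19}(e\kappa)\big)$ and variance term $C\ln^{15}(e\kappa)\,\zeta^2\chi_A^2/T$.*

By part 1, $b\ge\rho_1$ suffices for the fully accelerated exponent, with no logarithmic loss. In particular, SHB with batch-size one accelerates whenever $\tilde\kappa=O(1)$.

By (5), part 2 is never worse than Theorem 1, up to logarithms. Its variance term is within logarithmic factors of the statistical rate $\mathrm{tr}(A^{-1}\Sigma)/(bT)$. This holds for the last iterate and without the uniform noise bound of Pan et al.

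For bounded kurtosis, part 2 and (6) give
$$K=O(\sqrt\kappa)+\tilde O\!\left(\frac{\mathrm{tr}(A^{1/2})}{b\sqrt\mu}\right).$$
For Gaussian features and $b=1$, the corresponding quantity for ASGD is $\sqrt{d\,\mathrm{tr}(A)/\mu}$ (Jain et al., 2018). By Cauchy–Schwarz, this is at least $\mathrm{tr}(A^{1/2})/\sqrt\mu$. On the other hand, tail-averaged ASGD has no logarithms in its leading variance term.

The gain is polynomial on power-law spectra. Consider noiseless Gaussian least squares with $\lambda_j=j^{-\gamma}$ and $\gamma>2$, so that $\kappa=d^\gamma$. Choosing $\nu$ with $\gamma(1-\nu)>2$ makes (6) a constant depending only on $\gamma$. The first two rows below are the lower bounds of Morwani et al. (2026, Theorems 1 and 2).

| Method | $K$ at $b=1$ | Batch-size for $K=O(\sqrt\kappa)$ |
|---|---|---|
| SHB, best constant parameters | $\Omega(\kappa)$ | $\Omega(\sqrt\kappa)$ |
| ASGD, best constant parameters | $\Omega(\kappa^{\gamma/(2\gamma-1)})$ | $\Omega(\sqrt d)$ |
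| SHB, Theorem 2 | $O_\gamma(\sqrt\kappa)$ | $1$ |

For $1<\gamma\le2$ and $b=1$, part 2 gives $K=\tilde O(d)$. This is again polynomially below both lower bounds.

### 4.2 The schedule

For an integer $t\ge1$, let $h_t$ be the largest power of two dividing $t$, and let $t^\pm=t\pm h_t$. Let $N$ be the power of two in $[4\sqrt\kappa,8\sqrt\kappa)$. We set $h_0=2N$ and $0^+=2N$. Fix $0<\epsilon\le\nu/80$.

**Step-sizes.** Define
$$s_1=1,\qquad s_{2t}=\frac{1-\sqrt{1-s_t}}2,\qquad s_{2t+1}=\frac{1+\sqrt{1-s_t}}2,$$
$$\psi(s)=2s-s^{1+\epsilon},\qquad\eta_t=\frac1{L\,\psi(s_t)}.$$
The $s_t$ are Chebyshev-type nodes in fractal order, and $\eta_t$ is of order $h_t^2/L$. Replacing $s_t$ by $\psi(s_t)$ shortens each step by at most a factor of two. In return, long runs of consecutive steps damp the directions of large curvature.

**Sample allocation.** Put $q=3+\nu$, $\omega=1-\nu+40\epsilon$ and $u_0=(2N)^\omega$. For $1\le t\le N$, define
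$$\pi_t=\max\Big\{(h_t/h_{t^-})^{q/2},\ \tfrac\epsilon{10}h_t^{-\epsilon}\Big\},\qquad u_t=h_{t^+}^{\,\omega}+\pi_tu_{t^-}.$$
The first term of $u_t$ gives extra samples to the steps just before a long step, since their noise will be amplified. The second gives extra samples to the steps just after a long step, when the error is large. Long steps are rare, so the average of $u_t$ is only $O(\nu^{-2})$.

> **Algorithm 2: One cycle.**
> **Input:** a starting point and a multiplier $M>0$.
> For $t=1,\dots,N-1$, set $m_t=\lceil Mu_t\rceil$ and run $m_t$ iterations of (2):
> - Use $\theta=0$ in the first of these iterations, and $\theta=1$ in the others.
> - Use $\alpha=\eta_t/m_t$ in the last of these iterations, and $\alpha=0$ in the others.

Round $t$ thus collects $m_t$ batch gradients in the buffer and takes a step of size $\eta_t$ along their average.

**Proposition 1.** *Suppose $\rho_\nu\le\rho$. A cycle takes at most $N+CMN/\nu^2$ iterations. There is an absolute constant $C_0$ such that, if $M\ge C_0\epsilon^{-17}\zeta^2\rho$, a cycle started at $w$ returns $w'$ with*
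$$\mathbb EF(w')\le\tfrac14F(w)+C\epsilon^{-13}N^{\nu-1}\zeta^2\chi_A^2/M .$$

Theorem 2 follows by using cycles as the stages of Algorithm 1. To write the schedule in the form (1), we replace its zero step-sizes by a small positive number. The buffer momentum $\theta_k$ stays in $\{0,1\}$, but some of the equivalent $\beta_k$ exceed one.

Momentum therefore plays a different role here than in Section 3. It averages the noise, while the long steps provide the acceleration. If the batch is larger by a polylogarithmic factor, convergence to a neighbourhood needs no momentum at all.

**Corollary 2.** *There is an absolute $c>0$ with the following property. If $\zeta^2\rho_1\ln^{17}(e\kappa)\le c$, then some schedule with $\beta_k=0$ and period less than $8\sqrt\kappa$ satisfies, after $j$ periods,*
$$\mathbb EF(w)\le4^{-j}F(w_0)+C\ln^{13}(e\kappa)\,\zeta^2\chi_A^2 .$$

### 4.3 Lower bound

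We use the diagonal problems considered by Dang et al., with $d=n$ and
$$f_i(w)=\tfrac n2\lambda_i\,(w^{(i)})^2,\qquad\lambda_i\in[\mu,L].\tag{7}$$
Here $\chi=0$ and $\mathbb E_i[\Delta_iA^{-1}\Delta_i]=(n-1)A$. Hence $\rho_1=n-1$ and $1+\zeta^2\rho_1=n/b$. Theorem 2 gives a single schedule with $K\lesssim(n/b)\sqrt\kappa$ on the whole family.

**Theorem 3.** *Let $\kappa>1$, $1\le b\le n$ and $T\ge1$. For every real schedule $(\alpha_k,\beta_k)_{k<T}$, there are a problem of the form (7) and a point $w_0\ne w^*$ such that*
$$\mathbb EF(w_T)\ge\exp\Big(-\frac{4T}{(\sqrt\kappa-1)(1+\zeta^2\rho_1)}\Big)F(w_0).$$

For $\kappa\ge2$, the best worst-case value of $K$ on this family is therefore $\Theta\big(\sqrt\kappa\,(1+\zeta^2\rho_1)\big)$ at every batch-size. The proof, in Appendix C, counts polynomial degrees in the manner of Arjevani and Shamir (2016).

## 5 Conclusion

On quadratics, the $\kappa$-dependent batch-size threshold of SHB is a consequence of holding the parameters constant. With a schedule, the worst-case cost of sampling is the factor $1+\zeta^2\rho_1$, and this factor is necessary.

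Theorem 2 is a statement about orders of growth. Its constants and its powers of $1/\nu$ are large and unoptimized, and we make no claim about its practical performance. It requires $\mu$, $L$, $T$ and an upper bound on $\rho_\nu$. We leave open whether the same rate is attainable with all $\beta_k\in[0,1)$, and whether an analogue holds beyond quadratics.

# Supplementary Material

**Organization.** Appendix A analyzes Algorithm 1 and proves Theorem 1. Appendix B proves Proposition 1, Theorem 2 and Corollary 2, with helper lemmas in B.1. Appendix C proves Theorem 3.

## A Proofs for the multi-stage method

**Lemma 1.** *Suppose that the level-$i$ stage maps every $w$ to an output $w'$ with $\mathbb EF(w')\le F(w)/4+V/(2^iS)$. Then Algorithm 1 takes at most $T$ iterations, and*
$$\mathbb EF(w_T)\le16\cdot2^{-T/S}F(w_0)+16V/T .$$

*Proof.* The case $T<4S$ is immediate. Otherwise, the number of iterations is at most $T/2+2^{I+1}S\le T$.

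Let $E=4^{-\lfloor T/(2S)\rfloor}F(w_0)\le4\cdot2^{-T/S}F(w_0)$. After the level-$0$ stages, the expected error is at most $E+2V/S$. By induction, it is at most $E+2V/(2^iS)$ after level $i$, because
$$\frac14\cdot\frac{2V}{2^{i-1}S}+\frac V{2^iS}=\frac{2V}{2^iS}.$$
Finally, $2^IS>T/8$. ∎

**Proof of Theorem 1.** Consider one stage, and write $x_k=w_k-w^*$ and $G=(1+\beta)I-\alpha A$. Then $x_{-1}=x_0$ and $x_{k+1}=Gx_k-\beta x_{k-1}-\alpha\xi_k$. We use the potential
$$\mathcal E_k=\|x_k\|^2-x_k^\top Gx_{k-1}+\beta\|x_{k-1}\|^2,$$
which is equivalent to the one Orvieto (2023) uses for exact gradients. Substituting the recursion, and using that $\xi_k$ has conditional mean zero, gives
$$\mathcal E_0=\alpha F(w_0),\qquad\mathbb E\mathcal E_{k+1}=\beta\,\mathbb E\mathcal E_k+\alpha^2\,\mathbb E\|\xi_k\|^2 .$$

Minimizing over $x_{k-1}$ shows that $\mathcal E_k\ge x_k^\top(I-G^2/(4\beta))x_k$. We have $(1-\sqrt\beta)^2=\alpha\mu/4$ and $\alpha L\le1$. So for $\lambda\in[\mu,L]$,
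$$4\beta-(1+\beta-\alpha\lambda)^2=\big(\alpha\lambda-(1-\sqrt\beta)^2\big)\big((1+\sqrt\beta)^2-\alpha\lambda\big)\ge\tfrac34\alpha\lambda\cdot3\beta .$$
Hence $\mathcal E_k\ge\frac\alpha2F(w_k)$. Applying (3) with $W=I$ gives
$$\mathbb E\mathcal E_{k+1}\le(\beta+4\alpha\zeta^2L_{\max})\,\mathbb E\mathcal E_k+2\alpha^2\zeta^2\chi^2 .$$

Now $\beta\le1-\frac3{4R}$ and $4\alpha\zeta^2L_{\max}=4\zeta^2\kappa_{\max}/R^2\le\frac1{4R}$. Unrolling the recursion,
$$\mathbb EF(w_k)\le2e^{-k/(2R)}F(w_0)+\frac{8\zeta^2\chi^2}{\mu R}.$$
At $k=5R$, the first coefficient is below $1/4$. Lemma 1 applies with $V=40\zeta^2\chi^2/\mu$. ∎

## B Proofs for the upper bound

Dividing $f$ by $L$ leaves $\rho_\nu$ unchanged and divides both $F$ and $\chi_A^2$ by $L$. We may therefore assume $L=1$.

For integers $0\le k<t$ and for $p\ge0$, define
$$P_{k,t}(\lambda)=\prod_{k<i<t}(1-\eta_i\lambda),\qquad\Phi_p(k,t)=\max_{\lambda\in[0,1]}\lambda^pP_{k,t}(\lambda)^2 .$$
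Define also $g_0=(2N)^q$ and $g_t=\pi_t^2g_{t^-}$ for $1\le t\le N$. We will bound the error before round $t$ by a multiple of $g_t/h_t^4$.

**Proof of Proposition 1.** The bound on the length follows from Lemma 4(c).

Let $x_t$ be the iterate minus $w^*$ before round $t$, so that $x_1=w-w^*$ and $x_N=w'-w^*$. Let $F_t=\mathbb E\|x_t\|_A^2$. We have $x_{t+1}=(I-\eta_tA)x_t-\eta_t\bar\xi_t$, where $\bar\xi_t$ is the average of $m_t$ conditionally independent gradient errors at the same point. Thus
$$x_t=P_{0,t}(A)x_1-\sum_{k=1}^{t-1}\eta_kP_{k,t}(A)\bar\xi_k .$$
The $\bar\xi_k$ are martingale differences, so all cross terms vanish in $F_t$.

The matrix $W=AP_{k,t}(A)^2$ satisfies both $W\preceq\Phi_{q/2}(k,t)A^{-(1+\nu)/2}$ and $W\preceq\Phi_2(k,t)A^{-1}$. By (3), (4) and $m_k\ge Mu_k$,
$$F_t\le\|P_{0,t}(A)x_1\|_A^2+\frac{2\zeta^2}M\sum_{k=1}^{t-1}\frac{\eta_k^2}{u_k}\Big(\rho F_k\Phi_{q/2}(k,t)+\chi_A^2\Phi_2(k,t)\Big).$$

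Let $U=\max_{1\le t\le N}h_t^4F_t/g_t$, which is finite, and let $Y=\rho U+\chi_A^2$. Lemma 5 gives
$$F_t\le\|P_{0,t}(A)x_1\|_A^2+\delta\,Y\,h_t^{-16\epsilon}\frac{g_t}{h_t^4},\qquad\delta=\frac{C\epsilon^{-13}\zeta^2}M.\tag{8}$$

By Lemma 3(b) with $k=p=0$, the first term of (8) is at most $C\epsilon^{-4}N^{16\epsilon}F_1$. Here $\Lambda\le1$, because $h_a\le t=r$. By Lemma 4(a), $h_t^4/g_t\le N^{1-\nu}$. Therefore
$$U\le C\epsilon^{-4}N^{1-\nu+16\epsilon}F_1+\delta Y .$$
For $C_0$ large enough we have $\delta\rho\le1/2$, and so
$$Y\le C\rho\,\epsilon^{-4}N^{1-\nu+16\epsilon}F_1+2\chi_A^2 .$$

Now take $t=N$ in (8). By Lemma 3(a), $|P_{0,N}|\le2\kappa/N^2\le1/8$ on the spectrum of $A$. By Lemma 4(a), $g_N/h_N^4=N^{\nu-1}$. Hence
$$F_N\le\Big(\frac1{64}+C\delta\rho\,\epsilon^{-4}\Big)F_1+2\delta N^{\nu-1}\chi_A^2 .$$
Since $\delta\rho\,\epsilon^{-4}\le C/C_0$, the bracket is at most $1/4$ for $C_0$ large enough. ∎

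**Proof of Theorem 2.** Take $\epsilon=\nu/80$ and $M_0=\nu^2+C_0\epsilon^{-17}\zeta^2\rho$. Let the level-$i$ stage be one cycle with $M=2^iM_0$. Since $M_0\ge\nu^2$, its length is at most $2^iS$, where
$$S=CNM_0/\nu^2\lesssim\sqrt\kappa\,(1+\nu^{-19}\zeta^2\rho).$$
By Proposition 1, Lemma 1 applies with $V=C\nu^{-15}N^\nu\zeta^2\chi_A^2$. As $N^\nu\le8\kappa^{\nu/2}$, this proves the bound for the update (2).

To pass to (1), replace every zero step-size by a number $\alpha_\circ\in(0,1]$. The resulting iteration has the form (1) with $\beta_k\ge0$. It remains to choose $\alpha_\circ$ independently of the problem.

For a random vector $y$, write $|y|=(\mathbb E\|y\|_A^2)^{1/2}$. We have $\nabla f_B(w)=A_B(w-w^*)+\nabla f_B(w^*)$, where $A_B$ is the batch Hessian. Since $A\preceq I$, (4) gives $|A_By|^2\le(1+\zeta^2\rho)|y|^2$ whenever $y$ is independent of $B$. Similarly, $|\nabla f_B(w^*)|\le\zeta\chi_A$.

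By induction on $k$ in (2), both $w_k-w^*$ and $z_{k-1}$ are polynomials in $\alpha_\circ$ of degree at most $k$. Their coefficients are functions of $B_0,\dots,B_{k-1}$, with norm at most $\Gamma_k(\sqrt{F(w_0)}+\zeta\chi_A)$. Here $\Gamma_k$ depends only on the schedule and on $\zeta^2\rho$. Consequently,
$$|w_T(\alpha_\circ)-w_T(0)|\le\alpha_\circ T\,\Gamma_T\big(\sqrt{F(w_0)}+\zeta\chi_A\big).$$
Choose $\alpha_\circ$ so that $(\alpha_\circ T\Gamma_T)^2\le\min\{e^{-T/K},1/T\}$. The bound then holds for (1), with a larger absolute constant. ∎

**Proof of Corollary 2.** Take $\nu=1$, $\epsilon=1/(80\log_2(2N))$ and $M=1/6$. Then $(2N)^\omega=\sqrt2$. Since $\pi_t\le3/4$, induction gives $u_t\le4\sqrt2<6$. So every $m_t=1$, and the cycle uses no momentum. For $c$ small enough, Proposition 1 applies. Repeating the cycle $j$ times gives the claim. ∎

### B.1 Helper Lemmas

Between two positive integers with the same value of $h$ lies one with a larger value. So $h$ has a unique maximizer $a$ among the integers in $(k,t]$, which we call the *peak* of $(k,t]$. It satisfies $h_a>(t-k)/2$.

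The first lemma concerns the undamped nodes. It is a pointwise variant of the infix bounds of Agarwal et al. (2021).

**Lemma 2.** *For $\sigma\in[0,1]$, let $Q_{k,t}(\sigma)=\prod_{k<i<t}(1-\sigma/s_i)$. Let $a$ be the peak of $(k,t]$.*

- *(a) $\frac12h_t^{-2}\le s_t\le4h_t^{-2}$.*
- *(b) $\sigma|Q_{0,N}(\sigma)|\le N^{-2}$.*
- *(c) $|Q_{k,t}(\sigma)|\le\max\{1,\sigma/s_a\}$. If $a=t$, then $|Q_{k,t}(\sigma)|\le1$.*

*Proof.* (a) For odd $t$, we have $s_t\in[\frac12,1]$. If $s_t=\sin^2\varphi$ with $\varphi\in[0,\pi/2]$, then $s_{2t}=\sin^2(\varphi/2)\ge s_t/4$. Hence $\frac12h_t^{-2}\le s_t\le(\pi/(2h_t))^2$.

(b) Since $s_{2t}+s_{2t+1}=1$ and $4s_{2t}s_{2t+1}=s_t$,
$$(1-\sigma/s_{2t})(1-\sigma/s_{2t+1})=1-4\sigma(1-\sigma)/s_t .$$
Write $\sigma=\sin^2\varphi$. Iterating this identity gives, for $l\ge1$ and $j\ge0$,
$$\prod_{2^jl\le i<2^j(l+1)}(1-\sigma/s_i)=1-\frac{\sin^2(2^j\varphi)}{s_l}.\tag{9}$$
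Taking $l=1$, we obtain
$$\sigma Q_{0,N}(\sigma)=\sin^2\varphi\prod_{2^j<N}\cos^2(2^j\varphi)=\frac{\sin^2(N\varphi)}{N^2}.$$

(c) Each interval $[i,i^+)$ has the form in (9) with $l$ odd. Then $s_l\ge\frac12$, so the product over this interval has absolute value at most one. If $k<i<a$, then $h_i$ divides $a$, and so $i^+\le a$. Thus $[k+1,a)$ is a disjoint union of such intervals, and $|Q_{k,a}|\le1$. This settles the case $a=t$.

If $a<i\le t$, then similarly $i^-\ge a$. Hence $[a,t)$ is a union of consecutive intervals $[i^-,i)$. Let $R_i$ be the absolute value of the product over $[i^-,i)$, and let $\phi(i)=\max\{1,\sigma/s_i\}$. We bound $R_i$ in two ways.

First, $i$ is the peak of $(i^-,i]$. By the case already proved, $R_i\le|1-\sigma/s_{i^-}|\le\phi(i^-)$.

Second, $i^-=lh_i$ with $l$ even and positive, so $s_l\le\frac12$. By (9), $R_i\le1/s_l-1=s_{l+1}/s_l$. The ratio $s_{2j}/s_j=1/(2+2\sqrt{1-s_j})$ increases with $s_j$. Doubling both indices repeatedly therefore gives $1\le s_{l+1}/s_l\le s_i/s_{i^-}$.

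If $\sigma\le s_i$, the first bound reads $R_i\le\phi(i^-)/\phi(i)$. If $\sigma>s_i$, the second bound gives the same inequality. The product over $[a,t)$ then telescopes to at most $\phi(a)/\phi(t)\le\phi(a)$. ∎

The next lemma quantifies the damping produced by $\psi$.

**Lemma 3.**

- *(a) $\lambda|P_{0,N}(\lambda)|\le2/N^2$ for $\lambda\in[0,1]$.*
- *(b) Let $r=t-k$, and let $a$ be the peak of $(k,t]$. Put $\Lambda=1$ if $a=t$, and $\Lambda=(h_a/r)^4$ otherwise. For $p\in[0,2]$,*
$$\Phi_p(k,t)\lesssim\epsilon^{-2p-4}\,r^{-2p+16\epsilon}\,\Lambda .$$

*Proof.* The function $\psi$ is an increasing bijection of $[0,1]$. It satisfies $s\le\psi(s)\le2s$, and $\psi(s)/s$ is decreasing. Write $\lambda=\psi(\sigma)$.

If $s>\sigma$, these properties give $0\le1-\psi(\sigma)/\psi(s)\le1-\sigma/s$.

If $s\le\sigma$, concavity of $s\mapsto s^\epsilon$ gives
$$\sigma^{1+\epsilon}-s^{1+\epsilon}=s^\epsilon(\sigma-s)+\sigma(\sigma^\epsilon-s^\epsilon)\ge(s^\epsilon+\epsilon\sigma^\epsilon)(\sigma-s).$$
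It follows that
$$0\le\frac{\psi(\sigma)}{\psi(s)}-1\le\frac{2-s^\epsilon-\epsilon\sigma^\epsilon}{2-s^\epsilon}\Big(\frac\sigma s-1\Big)\le e^{-\epsilon\sigma^\epsilon/2}\Big(\frac\sigma s-1\Big).$$
In particular, $|P_{k,t}(\lambda)|\le|Q_{k,t}(\sigma)|$. Part (a) now follows from Lemma 2(b).

For (b), we may assume $\sigma>0$. Let $H$ be the power of two in $[2/\sqrt\sigma,4/\sqrt\sigma)$. By Lemma 2(a), every multiple $i$ of $H$ has $s_i\le\sigma$. The open interval $(k,t)$ contains at least $r/H-1\ge r\sqrt\sigma/4-1$ such multiples. Hence
$$P_{k,t}(\lambda)^2\le e\cdot\exp\big(-\epsilon r\sigma^{1/2+\epsilon}/4\big)\,Q_{k,t}(\sigma)^2 .$$
For $p'\in[0,4]$, maximizing over $\sigma>0$ gives
$$\sigma^{p'}\exp\big(-\epsilon r\sigma^{1/2+\epsilon}/4\big)\lesssim(\epsilon r)^{-2p'/(1+2\epsilon)}\le\epsilon^{-2p'}r^{-2p'+16\epsilon}.$$
By Lemma 2, $Q_{k,t}^2\le1$ if $a=t$, and $Q_{k,t}^2\le1+4\sigma^2h_a^4$ otherwise. Apply the last display with $p'=p$ and $p'=p+2$, and use $\lambda\le2\sigma$ and $h_a>r/2$. ∎

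We now turn to the weights. View $\{0,\dots,N\}$ as a tree with root $0$, in which the parent of $t$ is $t^-$. The children of $v$ are the vertices $v+2^j$ with $2^j<h_v$. The subtree rooted at $v$ is $D(v)=[v,v+h_v)\cap\{0,\dots,N\}$.

**Lemma 4.**

- *(a) $g_t\ge h_t^q$ for all $t$, and $g_N=N^q$.*
- *(b) $\sum_{k\in D(v)}g_k/u_k\le4g_v/u_v$.*
- *(c) $\sum_{t=1}^{N-1}u_t\lesssim N/\nu^2$.*
- *(d) If $t\in D(a)$ and $0<t-a<H$, then $g_a\lesssim\epsilon^{-2}H^{2\epsilon}(H/h_t)^4g_t$.*
- *(e) If $1\le a\le N$ and $H\le h_a$ is a power of two, then $g_{a-H}\lesssim\epsilon^{-2}h_a^{2\epsilon}(H/h_a)^qg_a$.*

*Proof.* We have $q\ge3$ and $1-2^{-\epsilon}\ge\epsilon/2$. So the sum of $\pi_t$ over the children of any vertex is at most
$$\sum_{l\ge1}2^{-3l/2}+\frac{\epsilon}{10(1-2^{-\epsilon})}\le0.55+0.2=\frac34 .$$
For $k\in D(v)$, let $\Pi(v,k)$ be the product of the $\pi$'s along the path from $v$ to $k$, excluding $v$. Summing generation by generation gives
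$$\sum_{k\in D(v)}\Pi(v,k)\le4.\tag{10}$$
Also, $2^{-q/2}\ge\frac14$ implies that $\pi_t=2^{-q/2}$ whenever $h_t=h_{t^-}/2$.

(a) The inequality follows by induction from $\pi_t^2\ge(h_t/h_{t^-})^q$. For the equality, note that $N^-=0$ and $h_N=h_0/2$.

(b) We have $g_k=\Pi(v,k)^2g_v$ and $u_k\ge\Pi(v,k)u_v$. Now apply (10).

(c) Unrolling the definition gives $u_t=\sum_{v:\,t\in D(v)}\Pi(v,t)h_{v^+}^\omega$. By (10),
$$\sum_{t<N}u_t\le4\sum_{v=0}^{N-1}h_{v^+}^\omega .$$
The term $v=0$ is at most $2N$. For $1\le v<N$, we have $v^+\le N$. At most $N/2^j$ integers $a\le N$ have $h_a=2^j$, and each of them equals $v^+$ for exactly $j$ values of $v$. Since $\omega\le1-\nu/2$, these terms sum to at most $N\sum_jj2^{-j\nu/2}\lesssim N/\nu^2$.

(d) Let $t'$ be the child of $a$ on the path to $t$. Then $h_t\le h_{t'}<H$. So $g_{t'}\ge\epsilon^2H^{-2\epsilon}g_a/100$, and $g_t\ge(h_t/h_{t'})^qg_{t'}\ge(h_t/H)^4g_{t'}$.

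(e) The definition of $\pi_a$ gives $g_{a^-}\le100\epsilon^{-2}h_a^{2\epsilon}g_a$. This is the claim when $H=h_a$. Otherwise, the path from $a^-$ to $a-H$ visits $a-h_a/2,\ a-h_a/4,\dots,a-H$. Its first $\pi$ is at most one, and the others equal $2^{-q/2}$. Hence $g_{a-H}\le(2H/h_a)^qg_{a^-}$. ∎

The last lemma is the main estimate. It shows that errors of size $g_k/h_k^4$ in the earlier rounds generate noise of size at most a multiple of $g_t/h_t^4$ in round $t$.

**Lemma 5.** *For $1\le t\le N$,*
$$\sum_{k=1}^{t-1}\frac{\eta_k^2}{u_k}\Big(\frac{g_k}{h_k^4}\Phi_{q/2}(k,t)+\Phi_2(k,t)\Big)\lesssim\epsilon^{-13}\,h_t^{-16\epsilon}\,\frac{g_t}{h_t^4}.$$

*Proof.* **Step 1: group the terms by their distance to $t$.** For $j\ge0$, let $a_j=2^j\lfloor t/2^j\rfloor$ and $v_j=a_j-2^j$. Assign each $k\in[1,t)$ to the smallest $j$ with $k\ge v_j$. Fix a nonempty group $j$, and write $H=2^j$, $a=a_j$ and $v=v_j$.

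If $j=0$, the group consists of $k=t-1$, and $a=t$. If $j\ge1$, its members satisfy $k<v_{j-1}\le\min\{a,\,t-H/2\}$. In both cases,
$$v\le k<a\le t,\qquad H/2<t-k<2H .$$
Thus $a$ is a positive multiple of $H$, and it is the only multiple of $H$ in $(k,t]$. So $a$ is the peak of $(k,t]$, and $h_a\ge\max\{H,h_t\}$. Moreover, $v\ge0$ and $h_v\ge H$. The group therefore lies in $D(v)$, and its members satisfy $h_k\le h_v$.

**Step 2: sum within a group.** Let $\Lambda'=1$ if $a=t$, and $\Lambda'=(h_a/H)^4$ otherwise. Lemma 2(a) gives $\eta_k\le2h_k^2$. By Lemma 3(b) and $4-q=1-\nu$, the term with index $k$ is at most
$$C\epsilon^{-8}H^{16\epsilon-4}\Lambda'\,\frac{g_kH^{1-\nu}+h_k^4}{u_k}.$$
By Lemma 4(a), $h_k^4\le g_kh_k^{1-\nu}$. So the numerator is at most $2g_kh_v^{1-\nu}$. By Lemma 4(b), the sum $Z_j$ over the group satisfies
$$Z_j\lesssim\epsilon^{-8}H^{16\epsilon-4}\Lambda'\,g_v\,\frac{h_v^{1-\nu}}{u_v}.\tag{11}$$

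**Step 3: pass from $v$ to $a$.** We claim that
$$\frac{h_v^{1-\nu}}{u_v}\le(H/h_a)^{1-\nu}h_a^{-40\epsilon}.$$
Recall that $u_v\ge h_{v^+}^{1-\nu+40\epsilon}$. If $H<h_a$, then $h_v=H$ and $v^+=a$, which gives the claim. If $H=h_a$, then $h_{v^+}\ge h_v\ge h_a$, which also gives it.

Insert the claim and Lemma 4(e) into (11). Using $q+1-\nu=4$ and $H\le h_a$, we get
$$Z_j\lesssim\epsilon^{-10}\,h_a^{-22\epsilon}\,\Lambda'\,\frac{g_a}{h_a^4}.$$

**Step 4: pass from $a$ to $t$.** If $a=t$, then $\Lambda'g_a/h_a^4=g_t/h_t^4$. Otherwise, $0<t-a<H\le h_a$, and Lemma 4(d) gives
$$\Lambda'\frac{g_a}{h_a^4}=\frac{g_a}{H^4}\lesssim\epsilon^{-2}h_a^{2\epsilon}\frac{g_t}{h_t^4}.$$
In both cases,
$$Z_j\lesssim\epsilon^{-12}h_a^{-20\epsilon}\frac{g_t}{h_t^4}\le\epsilon^{-12}\,2^{-4j\epsilon}\,h_t^{-16\epsilon}\frac{g_t}{h_t^4}.$$
The lemma follows because $\sum_{j\ge0}2^{-4j\epsilon}\lesssim1/\epsilon$. ∎

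## C Proof of the lower bound

**Proof of Theorem 3.** Let $w_0$ be the first standard basis vector. All other coordinates then stay at zero, so $\lambda_2,\dots,\lambda_n\in[\mu,L]$ may be arbitrary. With $\lambda=\lambda_1$, the first coordinate satisfies $y_{-1}=y_0=1$ and
$$y_{k+1}=y_k-\alpha_k\tfrac nb\,\lambda\,\mathbf 1\{1\in B_k\}\,y_k+\beta_k(y_k-y_{k-1}).$$

Fix the batches, and let $J$ be the number of them that contain example $1$. By induction, $y_T=Q(\lambda)$ for a real polynomial $Q$ with $Q(0)=1$ and $\deg Q\le J$. Also, $F(w_T)/F(w_0)=Q(\lambda)^2$.

For complex $z\ne0$, define
$$\lambda(z)=\frac{L+\mu}2-\frac{L-\mu}4\Big(z+\frac1z\Big),\qquad z_*=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\in(0,1).$$
Then $\lambda(z_*)=0$, and $\lambda(\cdot)$ maps the unit circle onto $[\mu,L]$.

Let $\mathsf P$ be the probability measure on the unit circle given by the Poisson kernel at $z_*$. It does not depend on the batches. The function $z^JQ(\lambda(z))$ is a polynomial in $z$. The Poisson formula and Cauchy–Schwarz therefore give
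$$z_*^{2J}=\Big|\int z^JQ(\lambda(z))\,d\mathsf P(z)\Big|^2\le\int Q(\lambda(z))^2\,d\mathsf P(z).$$

Now take expectations over the batches. Since $\mathbb EJ=bT/n$, Jensen's inequality gives
$$\int\mathbb E\,Q(\lambda(z))^2\,d\mathsf P(z)\ge z_*^{2bT/n}.$$
So some fixed $\lambda\in[\mu,L]$ satisfies $\mathbb E\,Q(\lambda)^2\ge z_*^{2bT/n}$. The theorem follows from $\ln(1/z_*)\le2/(\sqrt\kappa-1)$ and $n/b=1+\zeta^2\rho_1$. ∎
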